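# The Spectral Gap in Random Riemannian Geometry near Criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a closed Riemannian manifold of dimension $n$ be conformally perturbed by its Fractional Gaussian Field of Hurst parameter $H>0$. Dello Schiavo, Kopfer and Sturm proved that the logarithm of the spectral gap changes by $O(H^{-3/2})$ on average. We determine the exact behavior in every dimension: as $H\downarrow0$, each non-zero eigenvalue equals $\exp(-(L_n+o(1))/H)$, where $L_n>0$ depends only on $n$. For $n\ge3$ the constant involves the conductivity exponent of a log-correlated medium, which we construct on an explicit range of couplings. We also answer a question of the same authors by showing that, on every manifold of bounded geometry, the random Brownian motion has infinite life-time.

## 1. Introduction

### 1.1 The Random Spectral Gap

Let $(\mathsf M,\mathsf g)$ be a connected $n$-dimensional Riemannian manifold of bounded geometry, without boundary. Fix $m>0$ and put $s=n/2+H$ with $H>0$. The *Fractional Gaussian Field* $h^\bullet\sim\mathsf{FGF}_{s,m}$ is the continuous centered Gaussian field with covariance operator $(m^2-\frac12\Delta)^{-s}$. If $\mathsf M$ is closed, we also allow the *grounded* field, in which the constant mode is removed and $m\geq0$.

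Dello Schiavo, Kopfer and Sturm [DKS] introduced the random metric $\mathsf g^\omega=e^{2h^\omega}\mathsf g$, its length distance $\mathsf d^\omega$, and the regular, strongly local Dirichlet form
$$\mathcal E^\omega(v)=\frac12\int|\nabla v|^2e^{(n-2)h^\omega}d\mathrm{vol}_{\mathsf g}\quad\text{on }L^2(\mathrm{vol}^\omega),\qquad \mathrm{vol}^\omega=e^{nh^\omega}\mathrm{vol}_{\mathsf g}.$$
For closed $\mathsf M$, let $\lambda_1^\omega\le\lambda_2^\omega\le\dots$ be the non-zero Laplace eigenvalues of $\mathsf g^\omega$, and $\lambda_k$ those of $\mathsf g$. The main quantitative result of [DKS] (Theorems 1.5 and 1.9 there) gives, with $\alpha=n+|n-2|$,
$$\mathbf E\big|\log\lambda_1^\bullet-\log\lambda_1\big|\le\alpha\,\mathbf E\sup|h^\bullet|\le CH^{-3/2},\qquad 0<H\le1 .$$

We replace this bound by an asymptotic equality. Put
$$c_n=\frac{2}{(2\pi)^{n/2}\,\Gamma(n/2)},\qquad \gamma_n=(n-2)\sqrt{c_n}.$$

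**Theorem 1.1.** *Let $\mathsf M$ be closed. For all $k\ge1$ and $1\le p<\infty$,*
$$H\log\lambda_k^\bullet\longrightarrow-L_n\quad\text{in }L^p(\mathbf P)\text{ as }H\downarrow0 .$$
*In particular,*
$$\mathbf E\big|\log\lambda_1^\bullet-\log\lambda_1\big|=\frac{L_n+o(1)}H .$$
*Here $L_1=1/(\sqrt2\,\pi)$ and $L_2=1/\pi$. For $n\geq3$, with $\kappa_n$ as in Theorem 1.4 below,*
$$L_n=\frac{n^2c_n}4-\int_0^{\gamma_n}\kappa_n(\xi)\,\frac{d\xi}\xi,\qquad (n-1)c_n\le L_n\le\frac{n^2c_n}4 .$$

The limit depends neither on the manifold nor on the mass. For example, $0.286<L_3<0.323$. We have no closed formula for $L_n$ when $n\geq3$.

There is also a non-asymptotic bound, uniform over the spectrum.

**Theorem 1.2.** *Let $\mathsf M$ be closed. There is $C=C(\mathsf M,m)$ such that*
$$\mathbf E\sup_{k\ge1}\big|\log\lambda_k^\bullet-\log\lambda_k\big|\le\alpha\,\mathbf E\sup|h^\bullet|\le C/H,\qquad 0<H\le1 .$$

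By Theorem 1.1, the order $1/H$ is optimal for both expectations.

For non-compact $\mathsf M$, conservativeness of $\mathcal E^\omega$ was left open in [DKS, Rem. 4.9].

**Theorem 1.3.** *Let $\mathsf M$ have bounded geometry, and let $m,H>0$. Almost surely, $(\mathsf M,\mathsf d^\omega)$ is complete and $\mathcal E^\omega$ is conservative.*

### 1.2 Effective Conductivity

For small $H$, the field $h^\bullet$ is essentially log-correlated over about $1/H$ dyadic scales. When $n\ge3$, the weight $e^{(n-2)h}$ in the energy has to be homogenized over all these scales. This is the main difficulty.

Fix a smooth, radial, positive definite function $\rho$ on $\mathbb R^n$, supported in the unit ball, with $\rho(0)=1$. Let $\mathbb T=\mathbb R^n/(2\mathbb Z)^n$ and $\mathbb I=[0,1]^n$. The *layers* $W_0,W_1,\dots$ are independent smooth stationary centered Gaussian fields on $\mathbb T$, where the covariance of $W_k$ is the periodization of
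$$x\mapsto\int_{2^k}^{2^{k+1}}\rho(tx)\,\frac{dt}t .$$
Define $\xi_*>0$ by $\xi_*^2=3/20$ if $n=3$, and $\xi_*^2=2/9$ if $n\ge4$.

**Theorem 1.4.** *Let $n\ge3$, $0\le\xi\le\xi_*$, and*
$$A_N=\min_{z\in H^1_0(\mathbb I)}\int_{\mathbb I}e^{\xi(W_0+\dots+W_{N-1})}\,|e_1+\nabla z|^2 .$$
*The limit $\kappa_n(\xi)=\lim_N N^{-1}\log_2\mathbf EA_N$ exists, and $N^{-1}\log_2A_N\to\kappa_n(\xi)$ almost surely. The function $\kappa_n$ is Lipschitz, and $0\le\kappa_n(\xi)\le\xi^2/2$.*

This range contains the couplings dictated by the geometry. Indeed $c_1=\sqrt2/\pi$, $c_2=1/\pi$ and $c_{n+2}=c_n/(\pi n)$. Hence $\gamma_3^2=\sqrt2/\pi^2$, $\gamma_4^2=2/\pi^2$, and by induction
$$\gamma_n<\xi_*\quad(n\ge3),\qquad nc_n<1,\qquad n(n-1)c_n<1 .\tag{1.1}$$

**Remark 1.5.**

(a) For $n\leq2$, Theorem 1.1 needs no homogenization. The constants are those suggested by multiplicative chaos [Ka] and Liouville Brownian motion [GRV, Be]. The higher-dimensional Liouville Brownian motion of [DHKS] is a time change with unweighted energy, so no conductivity exponent arises there.

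(b) The closest work to Theorem 1.4 is by Armstrong, Bou-Rabee and Kuusi [ABK]. For a log-correlated potential on $\mathbb R^n$ with the same strength at all scales, they prove much finer results, including a scaling limit and the leading order of the exponent at small coupling. They assume that the disorder lies below an unspecified threshold. Here the coupling $\gamma_n$ is prescribed and the strength varies with the scale, so their results do not apply. As in [ABK], we homogenize the fine layers and then restore the coarse ones. For the planar lattice model, see [BDG].

(c) The dual cube energies and the coarse-grained inequalities of Section 3 follow ideas of Armstrong, Kuusi and Mourrat [AKM, AK]. Armstrong, Kuusi and Loher [AKL] prove that homogenization sets in at a scale polynomial in the contrast, with an unspecified exponent. Our argument closes only with an explicit and rather small exponent. We obtain one by combining coarse-graining with the maximum principle and a variance estimate in the tradition of [Yu, GO].

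(d) Comparisons of log-correlated fields with layered fields appear in [JSW]. For stationary random metrics on $\mathbb R^n$ with finite range of dependence, completeness was proved by a percolation argument in [LW].

## 2. Layered Gaussian Fields

**Notation 2.1.** For $j\ge-1$, $\mathcal Q_j$ is the family of dyadic cubes of side $2^{-j}$ in $\mathbb T$. We write $\langle f\rangle_Q$ for the mean of $f$ on $Q$, and $\Pi_j$ for averaging over the cubes of $\mathcal Q_j$. The norm $\|\cdot\|_p$, $p<\infty$, is that of $L^p(\mathbf P)$, while $\|\cdot\|_\infty$ is the spatial supremum norm.

A *profile* of length $N\geq1$ is a real sequence $\boldsymbol\xi=(\xi_k)_{k\ge0}$ with $\xi_k=0$ for $k\ge N$. We set
$$a_j=\exp\sum_{k\ge j}\xi_kW_k,\qquad \tau_{i,j}=\log2\sum_{i\le k<j}\xi_k^2 .$$
In Sections 2 and 3, constants depend on the profile only through an upper bound for $\max|\xi_k|$.

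For $j\geq0$, the layers $(W_{j+k})_{k\geq0}$ on a cube of $\mathcal Q_j$ are a rescaled copy of $(W_k)_{k\ge0}$ on $\mathbb I$. They are independent on cubes of $\mathcal Q_j$ with pairwise disjoint closures.

We use three standard facts [Bo] about a continuous centered Gaussian field $Y$ on a compact metric space.

* **(G1)** If $\operatorname{Var}Y(x)\le\theta$ for all $x$, and $\Psi$ is $1$-Lipschitz for $\|\cdot\|_\infty$, then $\mathbf P(|\Psi(Y)-\mathbf E\Psi(Y)|>t)\le2e^{-t^2/(2\theta)}$.
* **(G2)** If $Y'$ is centered Gaussian and $\operatorname{Cov}Y'\le\operatorname{Cov}Y$ as quadratic forms, then $Y$ has the law of $Y'$ plus an independent field. In particular $\mathbf E\|Y'\|_\infty\le\mathbf E\|Y\|_\infty$.
* **(G3)** Let $\Psi$ be $C^1$ with differential $\dot Y\mapsto\int q\dot Y$, both growing at most exponentially in $\|Y\|_\infty$. Then
$$\|\Psi-\mathbf E\Psi\|_4^2\le C\Big\|\iint|\operatorname{Cov}(Y(x),Y(y))|\,|q(x)|\,|q(y)|\,dx\,dy\Big\|_2 .$$

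**Lemma 2.2.** *Let $Y=\sum_{k<j}\xi_kW_k$ with $|\xi_k|\le\xi$.*

(i) *For $x\in Q\in\mathcal Q_j$, $p\geq1$ and $b\ge0$, we have $\|e^{Y(x)+b\operatorname{osc}_QY}\|_p\le C_{p,b}\,e^{p\tau_{0,j}/2}$.*

(ii) *With $C$ independent of $\xi$, we have $\mathbf P(2^{-j}\|\nabla Y\|_\infty>\xi t)\le C2^{nj}e^{-t^2/C}$ and $\mathbf E\|Y\|_\infty\le C\xi j$.*

*Proof.* By scaling, the variables $2^{-k}\sup_Q|\nabla W_k|$, $k<j$, are uniformly sub-Gaussian. Summing with weights $2^{k-j}$ shows the same for $\xi^{-1}2^{-j}\sup_Q|\nabla Y|$. A union bound gives the first part of (ii). The second follows because the values of $Y$ at the centers of the cubes are $2^{n(j+1)}$ Gaussians of variance at most $\xi^2j$.

For (i), tilt $\mathbf P$ by $e^{pY(x)-p^2\tau_{0,j}/2}$. This shifts $Y$ by $p\operatorname{Cov}(Y(x),Y(\cdot))$, whose oscillation on $Q$ is at most $Cp$. ∎

**Lemma 2.3.** *Let $F(Q;b)\ge0$ be a functional of a cube $Q$ and a positive weight $b$ on $Q$. Assume that it is invariant under translations and dilations, and monotone and $1$-homogeneous in $b$. Assume also that it is subadditive, meaning that $F(Q;b)$ is at most the mean of $F(Q';b)$ over the children $Q'$ of $Q$. Write $F_j=F(Q;a_j)$ for $Q\in\mathcal Q_j$. Then for $p>1$ and all integers $S\ge1$,*
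$$\|F_j\|_p\le C_p\,e^{p\tau_{j,j+S}/2}\big(\mathbf EF_{j+S}+2^{-nS(1-1/p)}\|F_{j+S}\|_p\big).$$

*Proof.* We have $F_j\le2^{-nS}\sum_{Q'}\sup_{Q'}(a_j/a_{j+S})\,F(Q';a_{j+S})$, the sum running over the subcubes in $\mathcal Q_{j+S}$. Split these into $2^n$ parity classes and condition on the layers $k<j+S$. Within each class the summands are then independent. Apply Rosenthal's inequality [Ro] for independent non-negative variables,
$$\mathbf E\Big(\sum Z_i\Big)^p\le C_p\Big(\Big(\sum\mathbf EZ_i\Big)^p+\sum\mathbf EZ_i^p\Big),$$
and then Lemma 2.2(i). ∎

This recovers Kahane's moment bound [Ka].

**Corollary 2.4.** *If $|\xi_k|\le\xi$, $p>1$ and $p\xi^2<2n$, then $\|\langle a_j\rangle_Q\|_p\le C_{p,\xi}\,e^{\tau_{j,\infty}/2}$ for $Q\in\mathcal Q_j$.*

*Proof.* Take $F(Q;b)=\langle b\rangle_Q$. The ratios $r_j=\|F_j\|_p/\mathbf EF_j$ satisfy $r_j\le C_S+C2^{S(p-1)(\xi^2/2-n/p)}r_{j+S}$, and $r_j=1$ for large $j$. Choose $S$ so that the last coefficient is at most $1/2$, and iterate. ∎

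## 3. Effective Conductivity

### 3.1 Energies on Cubes

Let $n\geq2$, and let $a$ be continuous and positive on a closed cube $Q$ of side $r$. In $L^2(Q;\mathbb R^n)$, put $V^+=\nabla H_0^1(Q)$ and $V^-=(\nabla H^1(Q))^\perp$. Thus $V^-$ consists of the fields whose extension by zero is divergence-free. Define
$$A^\pm(Q,\psi;a)=\min_{\zeta\in V^\pm}\big\langle a^{\pm1}|\psi+\zeta|^2\big\rangle_Q,\qquad A^\pm(Q;a)=\frac1n\sum_iA^\pm(Q,e_i;a).$$
Hilbert space duality gives
$$A^\pm(Q,\psi;a)^{1/2}=\sup\big\{\langle\psi\cdot F\rangle_Q:\ F\perp V^\pm,\ \langle a^{\mp1}|F|^2\rangle_Q\le1\big\}.\tag{3.1}$$
Since $\langle(e_1+\zeta^+)\cdot(e_1+\zeta^-)\rangle_Q=1$ for $\zeta^\pm\in V^\pm$, we also have
$$A^+(Q,e_1;a)\,A^-(Q,e_1;a)\ge1 .\tag{3.2}$$

Let $B^\pm(Q;a)$ be the sum over $i\ge0$ of $2^{-i}$ times the mean of $A^\pm(Q';a)$ over the dyadic subcubes $Q'$ of side $2^{-i}r$. Gluing minimizers shows that $A^\pm$ and $B^\pm$ are subadditive. For a child $Q'$ of $Q$ we have $B^\pm(Q')\le2^{n+1}B^\pm(Q)$. We omit $a$ when it is clear from the context.

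**Lemma 3.1.** *Let $\psi$ be a vector field on $Q$ with $\|\psi\|_\infty+r\operatorname{Lip}\psi\le1$.*

(i) *There is $\zeta\in V^\pm$ with $\langle a^{\pm1}|\psi+\zeta|^2\rangle_Q\le CB^\pm(Q)$. For the sign $+$, we can take $\zeta=\nabla z$ with $z\in H^1_0(Q)$ and $|z|\le Cr$.*

(ii) *For square-integrable fields $F$ with bounded divergence, and for $v\in H^1(Q)$,*
$$|\langle\psi\cdot F\rangle_Q|\le C\big(B^+(Q)\langle|F|^2/a\rangle_Q\big)^{1/2}+Cr\|\operatorname{div}F\|_\infty,$$
$$|\langle\psi\cdot\nabla v\rangle_Q|\le C\big(B^-(Q)\langle a|\nabla v|^2\rangle_Q\big)^{1/2}.$$

(iii) *For each child $Q'$ of $Q$, we have $|\langle v\rangle_{Q'}-\langle v\rangle_Q|\le Cr\big(B^-(Q)\langle a|\nabla v|^2\rangle_Q\big)^{1/2}$.*

(iv) *If $a$ is defined on the concentric cube $3Q$, there is $\eta\in H^1_0(3Q)$ with $\eta=1$ on $Q$, $|\eta|\le C$, and $\int a|\nabla\eta|^2\le Cr^{n-2}\sum B^+(Q')$. The sum runs over the $3^n$ cubes of side $r$ that tile $3Q$.*

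*Proof.* (i) Expand $\psi=\sum_i\psi_i$ into dyadic martingale differences. Then $|\psi_i|\le C2^{-i}$, and $\psi_i$ is constant on subcubes of side $2^{-i}r$. Correct $\psi_i$ on each such subcube by its minimizer, and sum over $i$. The triangle and Cauchy–Schwarz inequalities give the energy bound. For the sign $+$, the maximum principle bounds the potential of the $i$-th correction by $C4^{-i}r$.

(ii) Use (i), Cauchy–Schwarz, and the identities
$$\int\psi\cdot F=\int(\psi+\nabla z)\cdot F+\int z\operatorname{div}F,\qquad \int\psi\cdot\nabla v=\int(\psi+\zeta)\cdot\nabla v\quad(\zeta\in V^-).$$

(iii) For two children adjacent in direction $e_i$, the difference of the means of $v$ is $|Q'|^{-1}\int t\,\partial_iv$, where $t$ is a tent function of $x_i$ of height $r/2$. Apply (ii) on each child.

(iv) Take a standard cut-off function $\eta_0$, and apply (i) to a fixed multiple of $r\nabla\eta_0$ on the tiles other than $Q$. ∎

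### 3.2 Moment Estimates

For the rest of Section 3, let $n\ge3$ and assume $0\le\xi_k\le\xi_*$. Put
$$\bar A_j^\pm=\mathbf EA^\pm(Q;a_j)\quad(Q\in\mathcal Q_j),\qquad \bar A^\pm(\boldsymbol\xi)=\bar A^\pm_0 .$$
By symmetry, $\bar A_j^\pm=\mathbf EA^\pm(Q,e_1;a_j)$. Testing with the minimizer for $a_j$ and using independence gives, for any cube $Q$ and $i\le j$,
$$\mathbf EA^\pm(Q;a_i)\le e^{\tau_{i,j}/2}\,\mathbf EA^\pm(Q;a_j).\tag{3.3}$$
Together with subadditivity and (3.2), this yields
$$\bar A_i^\pm\le e^{\tau_{i,j}/2}\bar A_j^\pm,\qquad \bar A^+_j\bar A_j^-\ge1,\qquad |\log\bar A^\pm_0|\le\tau_{0,\infty}/2 .\tag{3.4}$$

Define the *contrast* and the *envelopes* by
$$\Theta_N=\sup_{\boldsymbol\xi\text{ of length }N}\bar A^+(\boldsymbol\xi)\bar A^-(\boldsymbol\xi)\in[1,\infty),\qquad \Lambda_j^\pm=\max_{k\ge j}e^{-\tau_{j,k}/2}\bar A_k^\pm .$$
For a profile of length $N$ and $k\ge j$,
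$$\Lambda_k^\pm\le e^{\tau_{j,k}/2}\Lambda_j^\pm,\qquad \Lambda_j^+\Lambda_j^-\le\Theta_N,\qquad \bar A_j^\pm\le\Lambda_j^\pm\le\Theta_N\bar A_j^\pm .\tag{3.5}$$
For the middle inequality, note that (3.4) gives $e^{-\tau_{j,k}/2}\bar A_k^\pm\, e^{-\tau_{j,k'}/2}\bar A^\mp_{k'}\le\bar A^+_{k'}\bar A^-_{k'}\le\Theta_N$ whenever $j\le k\le k'$. The last inequality follows from the middle one and (3.4).

**Lemma 3.2.** *For a profile of length $N$ and $Q\in\mathcal Q_k$:*

(i) $\mathbf EB^\pm(Q;a_j)\le C2^{(k-j)_+/4}\Lambda_j^\pm$;

(ii) $\|B^\pm(Q;a_j)\|_{8n}\le C\Lambda_j^\pm$ *if $k\le j$*;

(iii) $\mathbf E\max_{Q\in\mathcal Q_k}B^+(Q;a_j)B^-(Q;a_j)\le C2^{k/4}\Theta_N$.

*Proof.* (i) For $Q'\in\mathcal Q_i$ with $i\ge j$, (3.3) gives $\mathbf EA^\pm(Q';a_j)\le e^{\tau_{j,i}}\Lambda_j^\pm\le2^{(i-j)/4}\Lambda_j^\pm$. For $i<j$, subadditivity gives the bound $\Lambda_j^\pm$. Now sum over $i\geq k$ with weights $2^{k-i}$.

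(ii) By subadditivity we may take $k=j$. Let $p=8n$ and $r_j=\|B^\pm(Q;a_j)\|_p/\Lambda_j^\pm$. Lemma 2.3, applied to the weight $a_j^{\pm1}$, gives together with (i) and (3.5)
$$r_j\le C_S+C\,2^{S((p+1)\xi_*^2/2-n+1/8)}\,r_{j+S}.$$
The exponent is at most $S(17/72-n/9)<0$, and $r_j=2$ for large $j$. Conclude as in Corollary 2.4.

(iii) It suffices to prove $\|B^+B^-\|_{4n}\le C\Theta_N$ for each cube. For $k\le j$ this follows from (ii) and (3.5). For $k>j$,
$$B^+(Q;a_j)B^-(Q;a_j)\le e^{\operatorname{osc}_Q\log(a_j/a_k)}\,B^+(Q;a_k)B^-(Q;a_k).$$
The exponential is independent of the remaining factors. It has bounded moments by the proof of Lemma 2.2. ∎

### 3.3 The Contrast

The trivial bound on $\Theta_N$ is exponential in $N$. The next estimate is the key step of the paper.

**Theorem 3.3.** $\Theta_N\le CN^{49}$.

*Proof.* Fix a profile of length $N$. Write $\Theta=\Theta_N$ and $b_n=\frac{32(3n+1)}{7(8n-17)}$. Let $\varepsilon_0>0$ be a small constant. Let $w$, $\ell=2^{-l}$ and $\varepsilon=2^{-G}$ be the largest powers of $2$ not exceeding, respectively,
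$$\varepsilon_0\Theta^{-1},\qquad\varepsilon_0\Theta^{-12/7},\qquad\varepsilon_0N^{-8/(8n-17)}\Theta^{-b_n}.$$
Then $\varepsilon\le\ell\le w$. With $\delta=N\Theta\,\ell^{2-n}\varepsilon^{n-17/8}$ we have $\delta\le C\Theta^{-3}$, and so
$$w\Theta+w^{-2}\Theta\,(\delta+\ell^{7/4})\le C .\tag{3.6}$$

We discard the first $G$ layers and put $a=a_G$, $\Lambda^\pm=\Lambda_G^\pm$. We shall find $\sigma>0$ with
$$\mathbf EA^+(\mathbb I;a)\le C\sigma,\qquad\mathbf EA^-(\mathbb I;a)\le C/\sigma .\tag{3.7}$$
This implies the theorem. Indeed, $b_n\xi_*^2\le48/49$ for all $n\geq3$, with equality for $n=3$. So (3.3) and (3.7) give
$$\bar A^+_0\bar A_0^-\le C\varepsilon^{-\xi_*^2}\le CN\Theta^{48/49},$$
and we take the supremum over profiles.

*Step 1: a plane wave.* Let $f(x)=e^{\mathrm i\pi x_1}$. For $\sigma>0$, solve
$$\sigma u-\operatorname{div}(a\nabla u)=\sigma f\quad\text{on }\mathbb T,$$
and put $J=a\nabla u/\sigma$. The maximum principle and the energy identity give
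$$|u|\le1,\qquad\operatorname{div}J=u-f,\qquad\langle a|\nabla u|^2\rangle_{\mathbb T}\le2\sigma,\qquad\langle|J|^2/a\rangle_{\mathbb T}\le2/\sigma .$$

The pair $(a,u\bar f)$ is stationary. Hence $\mathbf Eu=t(\sigma)f$ with $t(\sigma)=\mathbf E\langle u\bar f\rangle_{\mathbb T}$. By the spectral theorem, $t$ is real and continuous, with limits $0$ and $1$ as $\sigma\to0$ and $\sigma\to\infty$. Fix $\sigma$ with $t(\sigma)=1/2$. Stationarity, the reflections in $x_2,\dots,x_n$, and the formula for $\operatorname{div}J$ then give
$$\mathbf Eu=\tfrac12f,\qquad\mathbf E\nabla u=\tfrac{\mathrm i\pi}2fe_1,\qquad\mathbf EJ=\tfrac{\mathrm i}{2\pi}fe_1 .\tag{3.8}$$
Write $\tilde u=u-\mathbf Eu$ and $\tilde J=J-\mathbf EJ$.

Apply Lemma 3.1(ii) with $\psi=e_1$ on a cube of $\mathcal Q_G$, and take expectations. Since the energy density is stationary, we get $1\le C(\Lambda^-\sigma)^{1/2}$ and $1\le C(\Lambda^+/\sigma)^{1/2}+C\varepsilon$. These constants do not involve $\varepsilon_0$, which we now fix so as to absorb the last term. With (3.5) we obtain
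$$\sigma^{\pm1}/C\le\Lambda^\pm\le C\,\Theta\,\sigma^{\pm1}.\tag{3.9}$$

*Step 2: fluctuations.* For $Q\in\mathcal Q_G$, test the equation with $\eta^2\bar u$, where $\eta$ is given by Lemma 3.1(iv). Since $|u|\le1$,
$$\int_Qa|\nabla u|^2\le4\int a|\nabla\eta|^2+C\sigma\varepsilon^n .$$
There are $C\varepsilon^{-n}$ such cubes. Hence Lemma 3.2(ii) and (3.9) give
$$\|D\|_{8n}\le C\Lambda^+\varepsilon^{n-17/8},\qquad\text{where }D=\max_{Q\in\mathcal Q_G}\int_Qa|\nabla u|^2 .$$

Let $\Psi=\int_{\mathbb T}(\psi\cdot J+\varphi u)$, with $\psi,\varphi$ bounded and deterministic. Let $z\in H^1(\mathbb T)$ minimize
$$\int a|\psi+\nabla z|^2+\sigma|\varphi+z|^2.$$
If $\log a$ varies in direction $\dot Y$, the variation $\dot u$ satisfies
$$\int(\sigma\dot uz+a\nabla\dot u\cdot\nabla z)=-\int\dot Ya\nabla u\cdot\nabla z.$$
Testing the Euler–Lagrange equation of $z$ with $\dot u$, we find
$$\dot\Psi=\int q\dot Y,\qquad q=\sigma^{-1}a\nabla u\cdot(\psi+\nabla z).$$

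The covariance of $\log a$ is bounded by $N$ and vanishes at distances at least $\varepsilon$. So the double integral in (G3) is at most
$$CN\sum_{Q\in\mathcal Q_G}\Big(\int_Q|q|\Big)^2\le CN\sigma^{-2}D\int a|\psi+\nabla z|^2 .$$
Therefore
$$\|\Psi-\mathbf E\Psi\|_4^2\le CN\sigma^{-2}\Lambda^+\varepsilon^{n-17/8}\,\Big\|\int a|\psi+\nabla z|^2\Big\|_4 .\tag{3.10}$$

We first apply this with $\psi=0$ and $\varphi=\mathbf 1_Q/|Q|$, where $Q\in\mathcal Q_l$. Then $z=-\sigma v$, where $\sigma v-\operatorname{div}(a\nabla v)=\varphi$. As $\sigma\int v=1$,
$$\int a|\nabla v|^2=\langle v\rangle_Q-\sigma\int v^2\le\langle v\rangle_Q-\langle v\rangle_{\mathbb T}.$$
Lemma 3.1(iii), applied along the ancestors $Q^k\in\mathcal Q_k$ of $Q$, gives
$$\Big(\int a|\nabla v|^2\Big)^{1/2}\le C\sum_{-1\le k<l}2^{k(n/2-1)}B^-(Q^k)^{1/2}.$$
By Lemma 3.2(ii), $\|\int a|\nabla v|^2\|_4\le C\Lambda^-\ell^{2-n}$. Thus
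$$\|\langle\tilde u\rangle_Q\|_4^2\le C\delta,\qquad Q\in\mathcal Q_l .\tag{3.11}$$

*Step 3: the bound on $A^+$.* From now on, all cubes lie in $\mathbb I$. Let $\eta$ be a smooth deterministic cut-off function, compactly supported in the interior of $\mathbb I$, and equal to $1$ outside the cubes of side $w$ that touch $\partial\mathbb I$. We require $|\nabla^i\eta|\le Cw^{-i}$ for $0\le i\le2$. Put $\chi=\eta\bar f$. On cubes of side at most $w$, Lemma 3.1 applies to fixed multiples of $(1-\eta)e_1$ and of $w\nabla\chi$.

Let $F$ be divergence-free in $\mathbb I$ with $\int|F|^2/a\le1$. By (3.8) and integration by parts,
$$\int F_1=\int(1-\eta)F_1+\frac2{\mathrm i\pi}\int\chi F\cdot\nabla u+\frac2{\mathrm i\pi}\int\tilde u\,F\cdot\nabla\chi .$$
We bound each term by a random variable that does not depend on $F$.

By Lemma 3.1(ii), the first term is at most $C(\sum|Q|B^+(Q))^{1/2}$, summed over the boundary cubes of side $w$. This bound has second moment at most $Cw\Lambda^+$. The second term is at most $C\sqrt\sigma$.

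In the third term, expand $\tilde u=\Pi_l\tilde u+\sum_{k\ge l}(\Pi_{k+1}-\Pi_k)(u-f/2)$. By Lemma 3.1(ii), (iii) and Cauchy–Schwarz, the term is at most $C/w$ times
$$\Big(\sum_{Q\in\mathcal Q_l}|Q|\,|\langle\tilde u\rangle_Q|^2B^+(Q)\Big)^{1/2}+\sum_{k\ge l}2^{-k}\Big[\Big(\sigma\max_{\mathcal Q_k}B^+B^-\Big)^{1/2}+\Big(\sum_{Q\in\mathcal Q_k}|Q|B^+(Q)\Big)^{1/2}\Big].$$
By (3.11) and Lemma 3.2, this expression has second moment at most $C\delta\Lambda^++C\ell^{7/4}(\sigma\Theta+\Lambda^+)$. Now (3.1), (3.9) and (3.6) give
$$\mathbf EA^+(\mathbb I;a)\le C\sigma\big(1+w\Theta+w^{-2}\Theta(\delta+\ell^{7/4})\big)\le C\sigma .$$

*Step 4: the bound on $A^-$.* Let $v\in H^1(\mathbb I)$ have mean zero and $\int a|\nabla v|^2\le1$. Put $R=\operatorname{div}(\chi\tilde J)=\nabla\chi\cdot\tilde J+\chi\tilde u$. By (3.8),
$$\int\partial_1v=\int(1-\eta)\partial_1v+\frac{2\pi}{\mathrm i}\int\chi J\cdot\nabla v+\frac{2\pi}{\mathrm i}\int vR .$$
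As in Step 3, the first two terms have a bound independent of $v$, with second moment at most $C(w\Lambda^-+1/\sigma)$. Expanding $v$ into martingale differences and using Lemma 3.1(iii), we get
$$\Big|\int vR\Big|\le C\sum_{k\ge0}2^{-k}\Big(\sum_{Q\in\mathcal Q_k}|Q|\,B^-(Q)\sum_{Q'\text{ child of }Q}|\langle R\rangle_{Q'}|^2\Big)^{1/2}.\tag{3.12}$$

For $k<l$, use (3.10) with $\psi=\mathbf 1_{Q'}\nabla\chi$ and $\varphi=\mathbf 1_{Q'}\chi$. As a competitor for $z$, glue the potentials of Lemma 3.1(i) on the subcubes $Q''\in\mathcal Q_l$ of $Q'$, and extend by zero. This competitor is bounded by $C\ell/w\le C$. Hence
$$\int a|\psi+\nabla z|^2\le C\sum_{Q''}|Q''|\big(w^{-2}B^+(Q'')+\sigma\big).$$
By Lemma 3.2(ii) and (3.9), it follows that
$$\|\langle R\rangle_{Q'}\|_4^2\le CNw^{-2}\sigma^{-2}(\Lambda^+)^2\varepsilon^{n-17/8}\,2^{kn}.$$
Since $n\geq3$, the part $k<l$ of (3.12) has second moment at most $Cw^{-2}\delta\Lambda^+\sigma^{-2}\le Cw^{-2}\delta\Theta/\sigma$.

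For $k\ge l$, Lemma 3.1(ii) gives
$$|\langle R\rangle_{Q'}|^2\le Cw^{-2}\big(B^+(Q)\langle|J|^2/a\rangle_Q+1\big).$$
By Lemma 3.2, this part of (3.12) has second moment at most $Cw^{-2}\ell^{7/4}(\Theta/\sigma+\Lambda^-)$.

Combining these bounds with (3.1), (3.9) and (3.6) gives $\mathbf EA^-(\mathbb I;a)\le C/\sigma$. This proves (3.7). ∎

### 3.4 The Conductivity Exponent

**Proposition 3.4.** *Split a profile $\boldsymbol\xi$ of length $N$ into $\boldsymbol\xi'=(\xi_0,\dots,\xi_{j-1})$ and $\boldsymbol\xi''=(\xi_j,\dots,\xi_{N-1})$. Then*
$$\big|\log\bar A^\pm(\boldsymbol\xi)-\log\bar A^\pm(\boldsymbol\xi')-\log\bar A^\pm(\boldsymbol\xi'')\big|\le C\sqrt N .$$

*Proof.* Let $r=2^{-j}$, $b=(a_0/a_j)^{\pm1}$ and $Z=r\|\nabla\log b\|_\infty$. Let $\zeta$ be the minimizer for $A^\pm(\mathbb I,e_1;a_0/a_j)$, extended by zero to $\mathbb R^n$. Compose $\zeta$ with the dilation by $(1-r/2)^{-1}$ about the center of $\mathbb I$, mollify at radius $r/8$, and add $e_1$. The resulting field $\psi$ satisfies $\psi-e_1\in V^\pm$. On each subcube $Q\in\mathcal Q_j$ of $\mathbb I$,
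$$\sup_Q\big(|\psi|^2+r^2|\nabla\psi|^2\big)\le C\langle|e_1+\zeta|^2\rangle_{3Q}.$$
By subadditivity and Lemma 3.1(i),
$$A^\pm(\mathbb I,e_1;a_0)=A^\pm(\mathbb I,\psi;a_0)\le Ce^{CZ}\sum_QB^\pm(Q;a_j)\int_{3Q}b\,|e_1+\zeta|^2 .$$
The field $a_j$ is independent of $(b,\zeta)$. Hence
$$\bar A^\pm(\boldsymbol\xi)\le C\Lambda_j^\pm\,\mathbf E[e^{CZ}U],\qquad U=A^\pm(\mathbb I,e_1;a_0/a_j)+\int_{[-r,1+r]^n\setminus\mathbb I}b .$$

By (3.4), $re^{\tau_{0,j}/2}\le e^{-\tau_{0,j}/2}\le\bar A^\pm(\boldsymbol\xi')$, so $\mathbf EU\le C\bar A^\pm(\boldsymbol\xi')$. Also $U\le C\int_{\mathbb T}b$, so $\|e^{CZ}U\|_2\le e^{CN}$. By Lemma 2.2(ii), for a large constant $K$, the event $\{Z>K\sqrt N\}$ contributes at most $e^{-N}\le\bar A^\pm(\boldsymbol\xi')$ to $\mathbf E[e^{CZ}U]$. Using (3.5) and Theorem 3.3, we conclude that
$$\bar A^\pm(\boldsymbol\xi)\le e^{C\sqrt N}\bar A^\pm(\boldsymbol\xi')\bar A^\pm(\boldsymbol\xi'').$$
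The reverse inequality follows from this one for the opposite sign, since $1\le\bar A^+\bar A^-\le CN^{49}$. ∎

*Proof of Theorem 1.4.* By Proposition 3.4, $x_N=\log_2\mathbf EA_N$ satisfies $x_{N+N'}\le x_N+x_{N'}+C\sqrt{N+N'}$. For such sequences $x_N/N$ has a limit, by the de Bruijn–Erdős extension of Fekete's lemma [BE]. By (3.4), $|\kappa_n(\xi)|\le\xi^2/2$.

Markov's inequality and Borel–Cantelli give $A^\pm(\mathbb I,e_1;a_0)\le N^2\bar A_0^\pm$ for all large $N$, almost surely. With (3.2) and Theorem 3.3, this proves the almost sure limit.

Next, $A_N$ is at least the average of the two-dimensional energies $A^+$ of the slices parallel to the $(x_1,x_2)$-plane. On a square, rotating vectors by a right angle maps $V^+$ onto $V^-$. Moreover, $a_0$ and $1/a_0$ have the same law. So the two-dimensional means $\bar A^+$ and $\bar A^-$ coincide, and by (3.2) they are at least $1$. Hence $\mathbf EA_N\ge1$ and $\kappa_n\ge0$. This is the classical Keller–Dykhne duality.

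Finally, put $Y=\sum_{k<N}W_k$. Then
$$A_N(\xi)\le e^{KN|\xi-\xi'|}A_N(\xi')+e^{\|Y\|_\infty}\mathbf 1_{\{\|Y\|_\infty>KN\}}.$$
For a large constant $K$, the last term has mean at most $1$, by Lemma 2.2(ii) and (G1). Thus $\kappa_n$ is Lipschitz. ∎

## 4. The Fractional Gaussian Field near Criticality

In this section $\mathsf M$ is closed, $n\ge1$ and $H\leq1$.

### 4.1 Comparison with Layered Fields

Put $X^H=\sqrt{c_n}\sum_{k\ge0}2^{-Hk}W_k$. Summation by parts and Lemma 2.2(ii) give
$$\mathbf E\Big\|\sum_{k\ge N}2^{-Hk}W_k\Big\|_\infty\le C(1-2^{-H})\sum_{j\ge N}2^{-Hj}(j+1)\le C\Big(N+\frac1H\Big)2^{-HN}.\tag{4.1}$$

For an integer $T\ge1$, let $b=\lfloor1/(T^2H)\rfloor$ and $N=T^3b$. Define a field with piecewise constant profile by
$$X^{H,T}=\sqrt{c_n}\sum_{0\le i<T^3}2^{-i/T^2}\sum_{ib\le k<(i+1)b}W_k .$$
For small $H$, the first $N$ coefficients of $X^H$ and $X^{H,T}$ differ by at most $C/T^2$. So Lemma 2.2(ii) and (4.1) give
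$$\limsup_{H\downarrow0}H\,\mathbf E\|X^H-X^{H,T}\|_\infty\le C/T .\tag{4.2}$$

**Proposition 4.1.** *Let $\varepsilon>0$, and let $T$ be large enough, depending on $\varepsilon$. Each $x\in\mathsf M$ is interior to the image of a smooth embedding $\Phi:\mathbb I\to\mathsf M$, independent of $H$, with the following property. The fields $h^\bullet$ and $X^{H,T}$ can be coupled so that $Z=\sup_{\mathbb I}|h^\bullet\circ\Phi-X^{H,T}|$ satisfies*
$$\limsup_{H\downarrow0}H\,\mathbf EZ\le\varepsilon,\qquad\lim_{H\downarrow0}\mathbf P(Z>2\varepsilon/H)=0 .$$

*Proof.* We compose finitely many couplings. In each, the difference is a centered Gaussian field with variance $O(1/H)$. For the fractional fields this follows from the heat kernel bound $p_t\le C(t^{-n/2}\vee1)$. By (G1), it therefore suffices to make the expected supremum of each difference an arbitrarily small multiple of $1/H$.

*Step 1: change of mass.* Fix $m'\ge1$. Expand $h^\bullet$ and $h'\sim\mathsf{FGF}_{s,m'}$ in eigenfunctions, using the same standard Gaussians. The $j$-th coefficients differ by at most $C(1+\lambda_j/2)^{-n/4-1}$, uniformly in $H$. This also holds in the grounded case. By (G2) and the continuity of $\mathsf{FGF}_{n/2+2,1}$, we get $\mathbf E\|h^\bullet-h'\|_\infty=O(1)$.

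*Step 2: the torus.* Let $h_0\sim\mathsf{FGF}_{s,m'}$ on $\mathbb T$. At frequency $y\in\pi\mathbb Z^n$, its spectral weight is $(m'^2+|y|^2/2)^{-s}$. For $y\neq0$, that of $X^H$ is within a factor $4^H$ of
$$c_n\int_1^\infty t^{-2s}\hat\rho(|y|/t)\frac{dt}t=c_n|y|^{-2s}\int_0^{|y|}r^{2s-1}\hat\rho(r)\,dr .$$
Fourier inversion gives $c_n\int_0^\infty r^{n-1}\hat\rho(r)\,dr=2^{n/2}$. So the ratio of the two weights tends to $1$ as $(|y|,H)\to(\infty,0)$. At each fixed frequency, both weights stay bounded.

Expand both fields using the same Gaussians. For any $\eta>0$ and small $H$, the covariance of the difference is at most $\eta\operatorname{Cov}X^H$ plus a fixed kernel of finite rank. By (G2) and (4.1),
$$\mathbf E\|h_0-X^H\|_\infty=o(1/H).$$
In particular $\limsup H\,\mathbf E\|h_0\|_\infty\le C$, with $C$ independent of $m'$.

*Step 3: a small chart.* Use normal coordinates to identify the ball $B_\delta(x)\subset\mathsf M$ with $B_\delta(0)\subset\mathbb T$. Let $0\le\chi\le1$ be smooth, compactly supported in this ball, and equal to $1$ on $B_{\delta/2}$. Let $\mathsf A$ and $\mathsf A_0$ denote $m'^2-\frac12\Delta$ on $\mathsf M$ and on $\mathbb T$. Define the norms of $H^t_{m'}$ on the two manifolds by $\mathsf A^{t/2}$ and $\mathsf A_0^{t/2}$.

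The operator $\mathsf A_0^n\chi-\chi\mathsf A^n$ is a sum of terms $m'^{2i}c_{i,\beta}\,\partial^\beta$ with $2i+|\beta|\le2n$. When equality holds, $|c_{i,\beta}|\le C\delta$. Elliptic regularity and the spectral theorem give
$$m'^{\,2n-|\beta|}\|\partial^\beta f\|_{L^2(B_\delta)}\le C\|\mathsf A^nf\|_{L^2}.$$
Hence $f\mapsto\chi f$ maps $H^t_{m'}(\mathsf M)$ to $H^t_{m'}(\mathbb T)$ with norm at most $1+C\delta+C_\delta/m'$, for $t=0$ and $t=2n$. By complex interpolation, the same bound holds for $t=s$. It also holds with $\mathsf M$ and $\mathbb T$ exchanged. Given $\eta\in(0,1)$, choose $\delta$ and then $m'$ so that both norms are at most $1+\eta$.

The spaces $H^s_{m'}$ are the Cameron–Martin spaces of $h'$ and $h_0$. So on $B_{\delta/2}$,
$$(1+\eta)^{-2}\operatorname{Cov}h_0\le\operatorname{Cov}h'\le(1+\eta)^2\operatorname{Cov}h_0 .$$
On this ball we can thus write $h'$ as $(1+\eta)^{-1}h_0$ plus an independent field. Then $\operatorname{Cov}(h'-h_0)\le C\eta\operatorname{Cov}h_0$, and (G2) gives
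$$\limsup_{H\downarrow0} H\,\mathbf E\sup_{B_{\delta/2}}|h'-h_0|\le C\sqrt\eta.$$

*Step 4: rescaling.* Let $\Phi$ map $\mathbb I$ by a translation and dilation onto a centered cube of side $2^{-j}$ inside $B_{\delta/2}$. Then $X^H\circ\Phi$ is the sum of $j$ layers, with expected supremum $O(1)$, and $2^{-Hj}$ times a copy of $X^H|_{\mathbb I}$. Since $2^{-Hj}\to1$, (4.1) and (4.2) finish the proof. ∎

### 4.2 Supremum Estimate

*Proof of Theorem 1.2.* Cover $\mathsf M$ by finitely many charts from Proposition 4.1, with $\varepsilon=1$. By (4.1) and (4.2), $\mathbf E\|h^\bullet\|_\infty\le C/H$ for $H\le H_0$, for some $H_0>0$. For $H\in[H_0,1]$, the covariance is at most a constant times the covariance at $H_0$, so (G2) applies.

The Rayleigh quotients for $\mathsf g^\omega$ and $\mathsf g$ differ by a factor of at most $e^{\alpha\|h^\omega\|_\infty}$. The min-max principle gives
$$|\log\lambda_k^\omega-\log\lambda_k|\le\alpha\|h^\omega\|_\infty\qquad\text{for all }k\ge1,\tag{4.3}$$
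which completes the proof. ∎

## 5. The Spectral Gap

### 5.1 Volume, Capacity, and Poincaré Inequality

Fix $T$ and write $X=X^{H,T}$. Put
$$V=\operatorname{Var}X(0),\qquad\mathfrak m=e^{n^2V/2},\qquad\mu=e^{nX}dx,\qquad a=e^{(n-2)X}.$$
For $n\ge3$, Section 3 applies to $a=a_0$ by (1.1), and we write $\bar A=\bar A_0^+$. For $n=2$ we have $a=1$ and $B^\pm=2$, and we set $\bar A=\Lambda^\pm_j=1$.

**Proposition 5.1.** *Let $Q\subset\mathbb I$ be a fixed dyadic cube.*

(i) *As $H\downarrow0$, $H\log(\mu(Q)/\mathfrak m)\to0$ in probability.*

(ii) *If $n\ge2$ and $3Q\subset\mathbb I$, there is a random $\eta\in H_0^1(3Q)$, equal to $1$ on $Q$, with $\mathbf E\int a|\nabla\eta|^2\le C_QN^{49}\bar A$.*

(iii) *If $n\ge2$, there is a random variable $P$ with $\mathbf EP\le CN^{49}\mathfrak m/\bar A$ such that*
$$\int_{\mathbb I}|v-\langle v\rangle_{\mathbb I}|^2d\mu\le P\int_{\mathbb I}a|\nabla v|^2\qquad\text{for all }v\in H^1(\mathbb I).$$

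*Proof.* (i) We have $\mathbf E\mu(Q)=|Q|\mathfrak m$. Since $nc_n<1$, Corollary 2.4 gives $\|\mu(Q)\|_2\le C\mathfrak m$. By the Paley–Zygmund and Markov inequalities, $|\log(\mu(Q)/\mathfrak m)|\le C_Q$ with probability bounded away from $0$. By (G1), $\log\mu(Q)$ has variance $O(1/H)$. The claim follows.

(ii) Combine Lemma 3.1(iv), Lemma 3.2(i), (3.5) and Theorem 3.3.

(iii) Let $M_k$ be the maximum of $B^-(Q';a)\,\mu(Q')/|Q'|$ over the subcubes $Q'\in\mathcal Q_k$ of $\mathbb I$. By Lemma 3.1(iii),
$$\int_{\mathbb I}|(\Pi_{k+1}-\Pi_k)v|^2d\mu\le C4^{-k}M_k\int_{\mathbb I}a|\nabla v|^2 .$$
So we may take $P=C(\sum_k2^{-k}M_k^{1/2})^2$. Since $\Lambda_0^-\le CN^{49}/\bar A$, it suffices to prove $\mathbf EM_k\le C2^{\beta k}\Lambda_0^-\mathfrak m$ for some $\beta<2$.

Let $Y$ be the part of $X$ made of the layers with index below $k$, and let $V_k$ be its variance. For $x\in Q'$,
$$B^-(Q';a)\frac{\mu(Q')}{|Q'|}\le e^{2Y(x)+2n\operatorname{osc}_{Q'}Y}\cdot B^-(Q';a_k)\big\langle e^{n(X-Y)}\big\rangle_{Q'}.$$
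The two factors separated by the dot are independent. By Lemma 2.2(i), the first has $L^q$-norm at most $Ce^{2qV_k}$.

For $n\ge3$, take $q=n-1$. By (1.1), Corollary 2.4 applies to $nX$ with $p=2q$. Together with Lemma 3.2(ii), (3.5) and Hölder's inequality, it bounds the $L^q$-norm of the second factor by
$$C\Lambda_k^-e^{n^2(V-V_k)/2}\le C\Lambda_0^-\mathfrak m\,e^{-2(n-1)V_k}.$$
The exponentials in $V_k$ cancel. Taking the maximum over $2^{nk}$ cubes gives $\beta=n/(n-1)<2$.

For $n=2$, take $q=2$. By Corollary 2.4, the product has $L^2$-norm at most $C\mathfrak m\,e^{2V_k}$. As $V_k\le c_2k\log2$, we get $\beta=1+2/\pi<2$. ∎

### 5.2 Asymptotics of the Eigenvalues

*Proof of Theorem 1.1.* By (4.3), Theorem 1.2 and (G1), $H\log\lambda_k^\bullet$ is bounded in every $L^p(\mathbf P)$. So it suffices to prove convergence in probability.

Fix $\varepsilon>0$ and a large $T$. Cover $\mathsf M$ by the interiors of finitely many charts $U=\Phi(\mathbb I)$ from Proposition 4.1. Write $x\preceq y$ if $x\le e^{C\varepsilon/H}y$ with probability tending to $1$, where $C$ depends only on $n$. This absorbs powers of $N$ and all factors independent of $H$, including the distortion and the number of the charts. The bounds below concern $h^\bullet$ alone, so different charts may use different couplings.

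By Propositions 4.1 and 5.1(i), every fixed non-empty open set $O\subset\mathsf M$ satisfies
$$\mathfrak m\preceq\mathrm{vol}^\omega(O)\preceq\mathfrak m .\tag{5.1}$$

Let $n\ge2$. By Proposition 5.1(iii) and Markov's inequality, simultaneously for all $v\in H^1(\mathsf M)$, there are constants $v_U$ with
$$\int_U|v-v_U|^2d\mathrm{vol}^\omega\preceq\frac{\mathfrak m}{\bar A}\,\mathcal E^\omega(v).$$
If the interiors of $U$ and $U'$ meet, (5.1) gives $|v_U-v_{U'}|^2\preceq\mathcal E^\omega(v)/\bar A$. Since $\mathsf M$ is connected, the triangle inequality extends this bound to all pairs of charts. Using (5.1) again, we may replace $U$ by $\mathsf M$ in the last integral. Thus $\bar A/\mathfrak m\preceq\lambda_1^\omega$.

Conversely, choose $k+1$ dyadic cubes whose triples are disjoint and lie in $\mathbb I$. Transport the functions of Proposition 5.1(ii) to one chart. They have disjoint supports. By (5.1) and Markov's inequality, their Rayleigh quotients are $\preceq\bar A/\mathfrak m$. The min-max principle now gives
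$$\bar A/\mathfrak m\preceq\lambda_1^\omega\le\lambda_k^\omega\preceq\bar A/\mathfrak m .\tag{5.2}$$

It remains to evaluate $\mathfrak m$ and $\bar A$. By the definition of $X^{H,T}$,
$$\lim_{H\downarrow0}H\log\mathfrak m=\frac{n^2c_n\log2}{2T^2}\sum_{0\le i<T^3}4^{-i/T^2}\ \xrightarrow[T\to\infty]{}\ \frac{n^2c_n}4 .$$
For $n\ge3$, apply Proposition 3.4 at the boundaries between the $T^3$ blocks. For fixed $T$, the total error is $O(H^{-1/2})$. Theorem 1.4 then gives
$$\lim_{H\downarrow0}H\log\bar A=\frac{\log2}{T^2}\sum_{0\le i<T^3}\kappa_n\big(\gamma_n2^{-i/T^2}\big)\ \xrightarrow[T\to\infty]{}\ \int_0^{\gamma_n}\kappa_n(\xi)\frac{d\xi}\xi .$$
In (5.2), let $H\downarrow0$, then $T\to\infty$, then $\varepsilon\downarrow0$. This proves the convergence for $n\ge2$. The bounds on $L_n$ follow from $0\le\kappa_n(\xi)\le\xi^2/2$.

For $n=1$, the random manifold is a circle, and $\lambda_k^\omega=\lambda_k\,(\mathrm{vol}_{\mathsf g}(\mathsf M)/\mathrm{vol}^\omega(\mathsf M))^2$. So (5.1) gives $L_1=c_1/2$. ∎

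## 6. Completeness and Conservativeness

We use Sturm's criterion [St, Thm. 4] for regular, strongly local Dirichlet forms. Suppose that the intrinsic distance induces the topology and has relatively compact balls. If the volumes $v(r)$ of the balls about one point satisfy $\log v(r)=O(r^2)$, the form is conservative. By [DKS, Thm. 4.3], the intrinsic distance of $\mathcal E^\omega$ is $\mathsf d^\omega$, up to normalization.

*Proof of Theorem 1.3.* We may assume that $\mathsf M$ is non-compact. Let $(x_i)_{i\ge0}$ be a maximal $1$-separated set for the distance $\mathsf d$ of $\mathsf g$. Join $i$ and $j$ if $\mathsf d(x_i,x_j)\le2$. This graph has bounded degree, and the balls $B_2(x_i)$ have bounded overlap.

Under bounded geometry, the squared norm of the Cameron–Martin space $H^s_m$ is equivalent to a sum of squared local Euclidean $H^s$-norms [Tr, §§7.2.2, 7.4.5]. The Sobolev embedding thus gives $\beta>0$ such that
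$$\sum_i\|f\|^2_{C^\beta(B_2(x_i))}\le C\|f\|_{H^s_m}^2 .\tag{6.1}$$
In particular, $h^\bullet$ has bounded variance and is uniformly Hölder continuous in $L^2(\mathbf P)$. By Dudley's bound, the variables $Z_i=\sup_{B_2(x_i)}|h^\bullet|$ have bounded means.

For a set $I$ of $k$ indices, $\sum_{i\in I}Z_i$ is the supremum of the Gaussian variables $\sum_{i\in I}\pm h^\bullet(y_i)$, with $y_i\in B_2(x_i)$. By (6.1) and Cauchy–Schwarz, their variances are at most $Ck$. So for large $K$, (G1) gives
$$\mathbf P\Big(\sum_{i\in I}Z_i>Kk\Big)\le2e^{-K^2k/C}.$$
There are at most $C^k$ self-avoiding paths with $k$ vertices starting at $0$. Fix $K$ large and apply Borel–Cantelli. Almost surely, on every sufficiently long such path, at least half of the vertices satisfy $Z_i\le2K$.

Consider a curve from $x_0$ to a point at large $\mathsf d$-distance $R$. The indices $i$ for which the curve meets $B_1(x_i)$ contain such a path with at least $(R-1)/2$ vertices. The curve has $\mathsf g$-length at least $1$ in each corresponding ball $B_2(x_i)$. By bounded overlap, its $\mathsf g^\omega$-length is at least $e^{-2K}R/C$.

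Hence, for large $r$, the $\mathsf d^\omega$-ball of radius $r$ about $x_0$ lies in $B_{Cr}(x_0)$. Since $h^\omega$ is continuous, $\mathsf d^\omega$ induces the topology of $\mathsf M$. Its closed balls are therefore compact, which proves completeness.

Finally, volume comparison gives $\mathbf E\,\mathrm{vol}^\bullet(B_R(x_0))\le C\,\mathrm{vol}_{\mathsf g}(B_R(x_0))\le Ce^{CR}$. By Markov's inequality and Borel–Cantelli, the $\mathrm{vol}^\omega$-measure of $\mathsf d^\omega$-balls almost surely grows at most exponentially. Sturm's criterion applies. ∎
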